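\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\la{\langle}
\def\ra{\rangle}
\def\id{\mathrm{id}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\CC{\mathbb{C}}
\def\NN{\mathbb{N}}
\def\ff{\varphi}
\def\ee{\varepsilon}
\def\cAt{\cA_{\mathrm{tail}}}
\def\cBX{\cB\la X\ra}
\def\cAtX{\cAt\la X\ra}

\begin{document}

\title[The free de Finetti theorem]{The Free de Finetti Theorem:\\
A Proof by Tridiagonal Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of K\"ostler and Speicher that an
infinite sequence in a $W^*$-probability space is quantum exchangeable exactly when it is
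free and identically distributed over its tail algebra. The state need not be a trace. To
obtain the freeness relation for a product of $n$ factors, we apply the invariance to one
quantum permutation whose entries are tridiagonal matrices of size $n+1$, read off the
upper right corner, and pass to a weak limit. Neither implication uses partitions,
cumulants, the Haar state or an ergodic theorem.
\end{abstract}

\maketitle

\section{Introduction}

By de Finetti's theorem, the infinite sequences of random variables whose law is
unaffected by finite reorderings are precisely those which are independent and identically
distributed given their tail $\sigma$-algebra; see \cite{Kallenberg}. For noncommuting
random variables the same symmetry still yields a factorization over the tail algebra
\cite{Koestler}, but it no longer determines a rule for computing all mixed moments. A
recent account of this theory is in \cite{DR}.

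K\"ostler and Speicher \cite{KS} discovered that such a rule reappears when the
permutations are replaced by the quantum permutations of Wang \cite{Wang}, and that this
rule is Voiculescu's freeness with amalgamation \cite{Voi}. Their result reads as follows;
the terminology is recalled in Section \ref{sec:prelim}.

\begin{theorem}[\cite{KS}]\label{thm:main}
For an infinite sequence $(x_i)_{i\in\NN}$ in a $W^*$-probability space $(\cA,\ff)$, each
of the following conditions implies the other.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The sequence is quantum exchangeable with respect to $\ff$.
\item The sequence is identically distributed and free with respect to the
$\ff$-preserving conditional expectation $E:\cA_\infty\to\cAt$.
\end{enumerate}
\end{theorem}

Here $\cA_\infty$ is the von Neumann algebra generated by the sequence and $\cAt$ is its
tail algebra. Since $\ff$ need not be a trace, the existence of $E$ is part of (b), and it
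will be proved below.

There are two established routes from (a) to (b). The original one \cite{KS}, taken up
again in \cite{DKW}, first derives a factorization property of $E$ from the mean ergodic
theorem. It then runs a downward induction on the number of distinct indices in a moment,
with separate arguments for crossing and non-crossing index patterns. The second route is
due to Curran \cite{Curran} and was extended to other quantum groups in \cite{BCS}. It
averages with the Haar state, evaluates the average by the Weingarten formula of
\cite{BC}, and recognizes the operator-valued moment-cumulant formula in the limit. For
traces, Curran \cite{Curran2} also deduced (b) from the formally weaker assumption of
quantum spreadability. The implication from (b) to (a) is proved in
\cite{KS,Curran,Curran2} with operator-valued free cumulants.

The proof given here rests on the identity
\begin{equation}\label{eq:key}
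\ff\Bigl(\bigl(p_1(x_{i(1)})-p_1(x_{j(1)})\bigr)\cdots
\bigl(p_n(x_{i(n)})-p_n(x_{j(n)})\bigr)\Bigr)=0,
\end{equation}
in which the $p_l$ are polynomials over $\cAt$, neighboring indices $i(l)$ are different,
and the $j(l)$ are distinct new indices. We show that \eqref{eq:key} is a single matrix
entry of the invariance relation for an explicit quantum permutation. When $j(l)$ tends to
infinity, $p_l(x_{j(l)})$ converges weakly to $E[p_l(x_{i(l)})]$, and \eqref{eq:key} turns
into the definition of freeness. This replaces the factorization property, the induction
and the case distinction of the first route, and it needs none of the machinery of the
second. The converse is also checked directly from the definition of freeness.

Several ingredients are borrowed. Testing the invariance on a concrete quantum permutation
is the strategy of \cite{KS}, and Section \ref{sec:tail} consists of shortened versions of
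arguments from \cite{Koestler,KS}. Centering a variable by subtracting a copy of it is the
classical symmetrization trick. Copies also serve to express centering in Lehner's weak
freeness \cite{Lehner}, which K\"ostler \cite{Koestler2} related to freeness over the tail
algebra. Isolating a word in the corner of a product of band matrices is an old device in
the study of free groups and free algebras. What appears to be new is the quantum
permutation of Section \ref{sec:hard} and the derivation of \eqref{eq:key} from it.

Section \ref{sec:prelim} fixes the definitions, and Section \ref{sec:easy} shows that (b)
implies (a). In Section \ref{sec:tail} we construct $E$ and allow coefficients from the
tail algebra in the invariance relation. Section \ref{sec:hard} proves \eqref{eq:key} and
deduces (b) from (a).

\section{Preliminaries}\label{sec:prelim}

\subsection{Probability spaces, tail algebras and polynomials}
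A \emph{$W^*$-probability space} is a pair $(\cA,\ff)$ in which $\ff$ is a faithful normal
state on the von Neumann algebra $\cA$. To a sequence $(x_i)_{i\in\NN}$ in $\cA$ we attach
the unital von Neumann subalgebras
\[
\cA_\infty=vN(x_j\mid j\in\NN),\qquad \cA_{>m}=vN(x_j\mid j>m),\qquad
\cAt=\bigcap_{m\in\NN}\cA_{>m}.
\]

Only the following textbook facts about von Neumann algebras will be needed \cite{Tak}.
Closed balls are weak* compact, and multiplication is weak* continuous in each variable
separately. A unital $*$-subalgebra is weak* dense in the von Neumann algebra it
generates. The GNS representation of a faithful normal state is a normal isomorphism onto
a von Neumann algebra. A positive map which preserves suprema of bounded increasing nets
is weak* continuous.

For a unital $*$-algebra $\cB$, let $\cB\la X_1,\dots,X_k\ra$ be the algebra of
noncommutative polynomials in the $X_i$ \emph{and their adjoints}, with coefficients in
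$\cB$. It is spanned by the monomials
\begin{equation}\label{eq:monomial}
b_0X_{i(1)}^{\ee(1)}b_1\cdots X_{i(n)}^{\ee(n)}b_n
\qquad(n\geq0,\ b_l\in\cB,\ \ee(l)\in\{1,*\}).
\end{equation}
For one variable we write $\cBX$.

\begin{remark}
Adjoints are not displayed in \cite{KS}, and for selfadjoint $x_i$ they change nothing.
For general $x_i$ they have to be included, as they are in \cite{Curran}. Indeed, if $z$
is a Haar unitary and $x_i=(-1)^iz$, then all moments without adjoints vanish and so are
trivially invariant, while $E=\id$ and $E[x_1]\neq E[x_2]$.
\end{remark}

\subsection{Quantum permutations}
A \emph{quantum permutation}, or magic unitary, is a matrix $u=(u_{ij})_{i,j=1}^k$ over a
unital $C^*$-algebra $\cD$ in which every row and every column consists of mutually
orthogonal projections with sum $1$. Wang's algebra $A_s(k)$ is generated by the entries
of the universal such matrix. Given $u$ and $x_1,\dots,x_k\in\cA$, put
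\[
\tilde x_i=\sum_{j=1}^k u_{ij}\otimes x_j\in\cD\otimes\cA.
\]
The tensor product is algebraic, and we identify $\cA$ with $1\otimes\cA$.

\begin{definition}
The sequence $(x_i)_{i\in\NN}$ is \emph{quantum exchangeable} if
\begin{equation}\label{eq:inv}
(\id\otimes\ff)\bigl(w(\tilde x_1,\dots,\tilde x_k)\bigr)
=\ff\bigl(w(x_1,\dots,x_k)\bigr)\,1_\cD
\end{equation}
for every $k$, every quantum permutation $u$ of size $k$ and every
$w\in\CC\la X_1,\dots,X_k\ra$.
\end{definition}

By universality it is equivalent to require \eqref{eq:inv} for the generating matrix of
$A_s(k)$ only. Choosing ordinary permutation matrices for $u$ shows that a quantum
exchangeable sequence is \emph{exchangeable}: its moments are unchanged by finite
permutations of the indices.

The relations in the $i$-th row of $u$ say that $(a_1,\dots,a_k)\mapsto\sum_j
u_{ij}\otimes a_j$ is a unital $*$-homomorphism $\cA^k\to\cD\otimes\cA$ (compare
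\cite{Bichon,Curran}). Hence, for any unital $*$-subalgebra $\cB\subset\cA$,
\begin{equation}\label{eq:hom}
p(\tilde x_i)=\sum_{j=1}^k u_{ij}\otimes p(x_j)\qquad\text{for all }p\in\cBX.
\end{equation}

\subsection{Freeness over a subalgebra}
A \emph{conditional expectation} onto a unital $*$-subalgebra $\cB\subset\cA$ is a unital
$\cB$-bimodule map $E:\cA\to\cB$. We call a tuple $(i(1),\dots,i(n))$, with $n\geq1$,
\emph{alternating} if $i(l)\neq i(l+1)$ for all $l<n$.

\begin{definition}
The sequence $(x_i)_{i\in\NN}$ is \emph{identically distributed} with respect to $E$ if
$E[p(x_i)]=E[p(x_1)]$ for all $i$ and all $p\in\cBX$. In that case we call $p$
\emph{centered} if $E[p(x_1)]=0$. Such a sequence is \emph{free} with respect to $E$ if
\[
E[p_1(x_{i(1)})\cdots p_n(x_{i(n)})]=0
\]
whenever $(i(1),\dots,i(n))$ is alternating and $p_1,\dots,p_n\in\cBX$ are centered.
\end{definition}

\section{Freeness with amalgamation implies\\ quantum exchangeability}\label{sec:easy}

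We begin with the implication from (b) to (a), which is purely algebraic. It is obtained
by applying the next proposition to $\cAt\subset\cA_\infty$.

\begin{proposition}\label{prop:easy}
Let $\ff$ be a unital linear functional on a unital $*$-algebra $\cA$, and let
$E:\cA\to\cB$ be a conditional expectation with $\ff\circ E=\ff$. If $(x_i)_{i\in\NN}$ is
identically distributed and free with respect to $E$, then it is quantum exchangeable with
respect to $\ff$.
\end{proposition}

\begin{proof}
We verify \eqref{eq:inv} for all $w\in\cB\la X_1,\dots,X_k\ra$. This algebra is spanned by
$\cB$ and the products
\[
w=p_1(X_{i(1)})\cdots p_n(X_{i(n)})
\]
with alternating indices and centered $p_l\in\cBX$. The reason is the usual one. In an
arbitrary product of this shape, neighboring factors with the same index can be merged.
Replacing each $p_l$ by $p_l-E[p_l(x_1)]$ then changes the product only by constants and
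products with fewer factors, to which the same reduction applies.

For $w\in\cB$ there is nothing to prove. For an alternating centered product, the right
side of \eqref{eq:inv} is zero by freeness. By \eqref{eq:hom}, the left side is
\[
\sum_{j(1),\dots,j(n)=1}^k u_{i(1)j(1)}\cdots u_{i(n)j(n)}\,
\ff\bigl(p_1(x_{j(1)})\cdots p_n(x_{j(n)})\bigr).
\]
Every summand is zero. If $(j(1),\dots,j(n))$ is alternating, the moment vanishes by
freeness. If instead $j(l)=j(l+1)$ for some $l$, then $u_{i(l)j(l)}$ and
$u_{i(l+1)j(l+1)}$ lie in the same column and in different rows, so their product
vanishes.
\end{proof}

The last observation appears in \cite[Section 5]{KS}, where it is used for the opposite
implication.

\section{The tail algebra and its conditional expectation}\label{sec:tail}

From now on $(\cA,\ff)$ is a $W^*$-probability space. As in \cite{Koestler,KS}, we obtain
$E$ by moving the variables off to infinity. We move them by finite permutations rather
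than by the shift, because these are implemented by unitaries and visibly fix the tail
algebra.

\begin{proposition}\label{prop:E}
If $(x_i)_{i\in\NN}$ is exchangeable, there is a unique $\ff$-preserving conditional
expectation $E:\cA_\infty\to\cAt$. It is positive and normal, and
\begin{equation}\label{eq:limit}
E[p(x_i)]=\lim_{j\to\infty}p(x_j)\qquad(i\in\NN,\ p\in\cAtX)
\end{equation}
in the weak* topology. In particular, the sequence is identically distributed with respect
to $E$.
\end{proposition}

\begin{proof}
Let $\cA_\infty$ act on its GNS space, with cyclic vector $\Omega$. For a finite
permutation $\sigma$ of $\NN$, exchangeability shows that
\[
w(x_1,x_2,\dots)\Omega\mapsto w(x_{\sigma(1)},x_{\sigma(2)},\dots)\Omega,
\]
where $w$ runs through the polynomials over $\CC$, extends to a unitary fixing $\Omega$.
Conjugation by it is a $\ff$-preserving normal automorphism $\alpha_\sigma$ of
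$\cA_\infty$ with $\alpha_\sigma(x_i)=x_{\sigma(i)}$. This automorphism is the identity on
$\cA_{>m}$ for large $m$, hence on $\cAt$.

Let $\sigma_m$ interchange $i$ and $m+i$ for $i=1,\dots,m$. Choose a free ultrafilter
$\omega$ on $\NN$ and define, as a weak* limit,
\[
E[a]=\lim_{m\to\omega}\alpha_{\sigma_m}(a)\qquad(a\in\cA_\infty).
\]
Like each $\alpha_{\sigma_m}$, this is a unital, positive, $\ff$-preserving
$\cAt$-bimodule map. It is normal: if $a_\lambda\nearrow a$, then $E[a]-\sup_\lambda
E[a_\lambda]$ is positive and is annihilated by $\ff$, so it is zero. If $a$ is a
polynomial over $\CC$ in $x_1,\dots,x_r$, then $\alpha_{\sigma_m}(a)\in\cA_{>m}$ for all
$m\geq r$, and so $E[a]\in\cAt$. By weak* continuity, $E$ maps all of $\cA_\infty$ into
$\cAt$. Thus $E$ is a conditional expectation onto $\cAt$.

Every $\ff$-preserving conditional expectation onto $\cAt$ satisfies
\begin{equation}\label{eq:char}
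\ff(bE[a])=\ff(ba)\qquad\text{for all }b\in\cAt.
\end{equation}
Since $\ff$ is faithful, these numbers determine $E[a]$, which proves uniqueness. Applying
$\alpha_\sigma$ for the transposition of $1$ and $i$ gives
$\ff(b\,p(x_i))=\ff(b\,p(x_1))$ for $b\in\cAt$. Therefore
\[
E[p(x_i)]=E[p(x_1)]=\lim_{m\to\omega}p(x_{m+1}).
\]
By uniqueness, the limit is the same for all $\omega$, so it is an ordinary limit.
\end{proof}

We also need to know that elements of the tail algebra behave as constants under quantum
permutations. The argument is that of \cite[Section 4]{KS}.

\begin{proposition}\label{prop:coeff}
If $(x_i)_{i\in\NN}$ is quantum exchangeable, then \eqref{eq:inv} holds for all
$w\in\cAt\la X_1,\dots,X_k\ra$.
\end{proposition}

\begin{proof}
For the monomial \eqref{eq:monomial}, the claim is that
\begin{multline*}
\sum_{j(1),\dots,j(n)=1}^k u_{i(1)j(1)}\cdots u_{i(n)j(n)}\,
\ff\bigl(b_0x_{j(1)}^{\ee(1)}b_1\cdots x_{j(n)}^{\ee(n)}b_n\bigr)\\
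=\ff\bigl(b_0x_{i(1)}^{\ee(1)}b_1\cdots x_{i(n)}^{\ee(n)}b_n\bigr)\,1_\cD.
\end{multline*}
Suppose first that the $b_l$ are polynomials over $\CC$ in $x_{k+1},\dots,x_N$, for some
$N$. Then this is \eqref{eq:inv} for the block diagonal quantum permutation $u\oplus
1_{N-k}$, for which $\tilde x_j=1\otimes x_j$ when $j>k$. Each of the finitely many
moments above is weak* continuous in each $b_l$ separately. Taking limits in one
coefficient at a time extends the equation to all $b_l\in\cA_{>k}$, and this algebra
contains $\cAt$.
\end{proof}

\section{Quantum exchangeability implies\\ freeness with amalgamation}\label{sec:hard}

We turn to the implication from (a) to (b). Its main step is the identity announced in the
introduction.

\begin{proposition}\label{prop:key}
Let $(x_i)_{i\in\NN}$ be quantum exchangeable. Suppose that $(i(1),\dots,i(n))$ is
alternating and that $\max_l i(l)<j(1)<\dots<j(n)$. Then \eqref{eq:key} holds for all
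$p_1,\dots,p_n\in\cAtX$.
\end{proposition}

\begin{proof}
Let $e_0,\dots,e_n$ be the standard basis of $\CC^{n+1}$. For $l=1,\dots,n$, let $q_l\in
M_{n+1}(\CC)$ be the orthogonal projection onto $\CC(e_{l-1}-e_l)$. It consists of the
block
\[
\frac12\begin{pmatrix}1&-1\\-1&1\end{pmatrix}
\]
in the rows and columns $l-1,l$, and is zero elsewhere. In particular, $q_lq_m=0$ when
$|l-m|\geq2$.

Put $k=j(n)$ and define a symmetric $k\times k$ matrix $u$ over $\cD=M_{n+1}(\CC)$ as
follows. Set
\[
u_{i(l)j(l)}=u_{j(l)i(l)}=q_l\qquad(l=1,\dots,n),
\]
let all other off-diagonal entries be zero, and choose the diagonal entries so that every
row has sum $1$. The nonzero off-diagonal entries of row $r$ are the $q_l$ with
$r\in\{i(l),j(l)\}$, each occurring once. No two of these $l$ are consecutive, because
$\{i(l),j(l)\}$ and $\{i(l+1),j(l+1)\}$ are disjoint. So these $q_l$ are mutually
orthogonal, and $u_{rr}$ is the projection complementary to their sum. By symmetry the
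same holds for the columns. Hence $u$ is a quantum permutation.

Now regard $A_l=p_l(\tilde x_{i(l)})\in M_{n+1}(\CC)\otimes\cA$ as a matrix with entries
in $\cA$. By \eqref{eq:hom},
\[
A_l=1\otimes p_l(x_{i(l)})-\sum_{m:\ i(m)=i(l)}
q_m\otimes\bigl(p_l(x_{i(l)})-p_l(x_{j(m)})\bigr).
\]
Thus $A_l$ is tridiagonal. Among the $q_m$, only $q_l$ has a nonzero entry in position
$(l-1,l)$, so
\[
(A_l)_{l-1,l}=\tfrac12\bigl(p_l(x_{i(l)})-p_l(x_{j(l)})\bigr).
\]
The only way to get from $0$ to $n$ in $n$ steps of size at most one is to go up at every
step. Consequently
\[
(A_1A_2\cdots A_n)_{0,n}=(A_1)_{0,1}(A_2)_{1,2}\cdots(A_n)_{n-1,n},
\]
which is $2^{-n}$ times the product of differences in \eqref{eq:key}. By Proposition
\ref{prop:coeff}, applying $\ff$ to the entries of $A_1\cdots A_n$ gives a multiple of the
identity matrix. Its $(0,n)$ entry is therefore zero, and this is \eqref{eq:key}.
\end{proof}

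For example, if the $i(l)$ are $1,2,1,2$ and the $j(l)$ are $3,4,5,6$, then
\[
u=\begin{pmatrix}
1-q_1-q_3&0&q_1&0&q_3&0\\
0&1-q_2-q_4&0&q_2&0&q_4\\
q_1&0&1-q_1&0&0&0\\
0&q_2&0&1-q_2&0&0\\
q_3&0&0&0&1-q_3&0\\
0&q_4&0&0&0&1-q_4
\end{pmatrix},
\]
and the upper right corner of $\tilde x_1\tilde x_2\tilde x_1\tilde x_2$ is
$\frac1{16}(x_1-x_3)(x_2-x_4)(x_1-x_5)(x_2-x_6)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:easy}, (b) implies (a). Assume (a). Proposition \ref{prop:E}
provides $E$ and shows that the sequence is identically distributed. Let
$(i(1),\dots,i(n))$ be alternating and let $p_1,\dots,p_n\in\cAtX$ be centered. By
\eqref{eq:limit}, each $p_l(x_j)$ tends to $0$ in the weak* topology as $j\to\infty$. In
\eqref{eq:key}, let first $j(n)\to\infty$, then $j(n-1)\to\infty$, and so on down to
$j(1)$. Each limit affects only one factor, so we obtain
\[
\ff\bigl(p_1(x_{i(1)})\cdots p_n(x_{i(n)})\bigr)=0.
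\]
For $b\in\cAt$ the polynomial $bp_1$ is centered too, and may be used in place of $p_1$.
By \eqref{eq:char} and the faithfulness of $\ff$, it follows that
\[
E[p_1(x_{i(1)})\cdots p_n(x_{i(n)})]=0.
\]
Hence the sequence is free with respect to $E$.
\end{proof}

\begin{remark}
The theorem fails for finite sequences \cite[Section 5]{KS}, and the proof shows where
infinitely many variables are needed. For polynomials over $\CC$, the derivation of
\eqref{eq:key} uses only the invariance of the finite tuple $(x_1,\dots,x_{j(n)})$, and
does not even use the positivity of $\ff$. The infinite sequence serves to supply the tail
algebra and, through \eqref{eq:limit}, to turn a difference of two copies into a centered
variable.
\end{remark}

\end{document}
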